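\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{coro}[lemma]{Corollary}

\def\endpf{\hfill\vrule height6pt width7pt depth1pt\bigskip}
\newcommand{\cut}{{\rm cut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{The induced copies of any large sparse graph determine quasi-randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a graph with $h\ge 4$ vertices. Simonovits and S\'os conjectured that a graph is
quasi-random whenever each of its vertex subsets spans as many {\em induced} copies of $H$ as it
would in $G(n,p)$, and they proved this for regular $H$. We prove it, at every density $p$, for
every sufficiently large $H$ with at most $h^2/\log^8h$ edges. This covers all but finitely many
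trees, planar graphs, and graphs without a given bipartite subgraph. We also prove it for all
nearly regular graphs, outside a vanishing proportion of edge counts. Only subsets of one size
$\alpha n$ have to be tested. The proof shows that a counterexample would produce an algebraic
number violating Dobrowolski's lower bound for the Mahler measure. For an arbitrary $H$, we show
that the condition forces a generalized quasi-random graph with at most $h-1$ parts.
\end{abstract}

\section{Introduction}

How little does one need to know about a large graph in order to conclude that it looks random?
This question goes back to Thomason \cite{Th} and to Chung, Graham, and Wilson \cite{ChGrWi}.
Fix $0<p<1$ and let $(G_n)$ be a graph sequence in which $G_n$ has $n$ vertices. The sequence is
{\em $p$-quasi-random} if every $U\subseteq V(G_n)$ spans $\frac12p|U|^2+o(n^2)$ edges. By
\cite{ChGrWi}, this is equivalent to every fixed graph appearing in $G_n$ with the same
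asymptotic frequency as in $G(n,p)$. Throughout, error terms are uniform in $U$ and logarithms are
natural.

The frequency of a single graph $H$ does not determine quasi-randomness. Simonovits and S\'os
\cite{SiSo1} discovered that it does so once it is prescribed inside every vertex subset. Shapira
\cite{Sh} showed that subsets of one small size are enough, and Yuster \cite{Yu} showed that any
one linear size will do. Write $H[U]$ for the number of labeled, not necessarily induced, copies of
$H$ in $U$.

\begin{theo}[Simonovits and S\'os, Shapira, Yuster]
\label{t-noninduced}
Let $H$ have $h$ vertices and $r>0$ edges, and let $0<\alpha<1$. If $H[U]=p^r|U|^h+o(n^h)$ for all
$U\subseteq V(G_n)$ of size $\lfloor\alpha n\rfloor$, then $(G_n)$ is $p$-quasi-random.
\end{theo}

The non-induced theory is by now well understood; see \cite{CoFoSu,Yue} for its quantitative side.
Induced copies have proved much harder to handle. Let $H^*[U]$ be the number of labeled induced
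copies of $H$ in $U$, and put
$$
\beta(x)=x^r(1-x)^{\binom h2-r}\,.
$$

\begin{definition}[${\cal P}^*_{H,\alpha}$]
\label{d-property}
A graph sequence has property ${\cal P}^*_{H,\alpha}$ at density $p$ if
$H^*[U]=\beta(p)|U|^h+o(n^h)$ for all $U\subseteq V(G_n)$ of size $\lfloor\alpha n\rfloor$.
\end{definition}

The equation $\beta(x)=\beta(p)$ has at most one solution in $[0,1]$ other than $p$. We denote it
by $\bar p$, and set $\bar p=p$ if there is none. The property cannot tell $p$ from $\bar p$, so the
most one can ask for is the following.

\begin{definition}
\label{d-forcing}
A graph $H$ is {\em induced-forcing} if, for all $p,\alpha\in(0,1)$ and every sequence with
property ${\cal P}^*_{H,\alpha}$ at density $p$, each subsequence has a further subsequence that is
$p$-quasi-random or $\bar p$-quasi-random.
\end{definition}

Janson \cite{Ja} proved that testing subsets of all sizes, as in the original formulation, leads to
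the same class of graphs. Simonovits and S\'os \cite{SiSo2} showed that the path with three vertices
is not induced-forcing, and conjectured that every graph with at least four vertices is. They
proved this for regular graphs and some other special families, and they reduced the problem for
any given $H$ to a system of polynomial equations. Shapira and Yuster \cite{ShYu} obtained the
conclusion for all $H$ from a stronger hypothesis, in which each vertex of $H$ is assigned its own
subset. Buci\'c, Long, Shapira, and Sudakov \cite{BuLoShSu}, who studied the analogue for
tournaments, describe the conjecture as one of the main ones in the area. The polynomial system has
far more equations than unknowns. The difficulty, also noted in \cite{Ja}, is to rule out
accidental solutions when $H$ has no particular structure.

We rule them out for all large sparse graphs. Our criterion depends only on the sizes of the cuts
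of $H$. For $A\subseteq V(H)$, let $\cut(A)$ be the number of edges with exactly one endpoint in $A$.

\begin{definition}[$I_k(H)$]
\label{d-interval}
For $1\le k\le h-1$, let $I_k(H)$ be the smallest closed interval that contains
$\cut(A)/(k(h-k))$ for every $A\subseteq V(H)$ of size $k$.
\end{definition}

\noindent
The main result of the paper is:

\begin{theo}
\label{t-main}
There is an absolute constant $h_0$ with the following property. Let $H$ have $h\ge h_0$ vertices,
and suppose that for some $k$ the interval $I_k(H)$ contains no fraction $a/b$ with integers
$0<a<b\le\log^7h$. Then $H$ is induced-forcing.
\end{theo}

The choices $k=\lfloor h/2\rfloor$ and $k=1$ give the two consequences announced in the abstract.

\begin{coro}
\label{c-main}
The following hold for all sufficiently large $h$.
\begin{itemize}
\item[(i)] Every graph with $h$ vertices and at most $h^2/\log^8h$ edges is induced-forcing, and
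so is its complement.
\item[(ii)] For all but $O(h^2/\log h)$ values of $r$, every graph with $h$ vertices and $r$ edges
whose degrees differ from one another by at most $h/\log^{15}h$ is induced-forcing.
\end{itemize}
\end{coro}

By the K\H{o}v\'ari--S\'os--Tur\'an theorem, part (i) applies to all but finitely many graphs that
do not contain a given bipartite graph as a subgraph. In particular, it applies to all large trees,
all large planar graphs, and all large graphs of bounded degree.

Our second result holds for every $H$, and limits what a counterexample sequence can look like.
Let $S=(s_{ab})$ be a symmetric $t\times t$ matrix with entries in $[0,1]$. Following Lov\'asz and
S\'os \cite{LoSo}, a sequence is {\em generalized quasi-random with matrix $S$} if it converges to
a graphon with $t$ steps of positive measure and values $s_{ab}$. Equivalently, its vertex sets split
into $t$ parts of positive limiting proportions, with the edges between parts $a$ and $b$ (inside
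part $a$, if $a=b$) distributed quasi-randomly at density $s_{ab}$.

\begin{theo}
\label{t-structure}
Let $H$ have $h\ge2$ vertices and let $0<p<1$. There is a finite set of matrices, each of order at
most $h-1$ and with a constant diagonal equal to $p$ or to $\bar p$, for which the following holds
for every $\alpha\in(0,1)$. A sequence has property ${\cal P}^*_{H,\alpha}$ at density $p$ if and
only if each of its subsequences has a further subsequence that is generalized quasi-random with
one of these matrices.
\end{theo}

Thus the property always forces quasi-randomness inside each of at most $h-1$ parts, and the
conjecture asserts that there is just one part. The path with three vertices attains the bound
$h-1$.

We do not settle the conjecture for all large graphs. Theorem \ref{t-main} says nothing when every
$I_k(H)$ contains a fraction with a small denominator. This happens for many dense irregular graphs,
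and for all graphs of edge density $1/2$. Nor does the theorem say anything about small graphs, and
we have not tried to optimize $h_0$ or the powers of the logarithm.

Here is the idea of the proof. A counterexample gives positive real numbers $y\ne1$ and $c$ such
that, for every $k$, the average of $y^{\cut(A)}$ over the $k$-sets $A$ is $c^{k(h-k)}$. The equations
with small $k$ show that $y$ is an algebraic number of small Mahler measure. If $H$ is sparse, the
equation with $k=\lfloor h/2\rfloor$ then expresses a very high power of $c$ as a polynomial of
comparatively low degree in $y$. This makes the Mahler measure of $c^2$ smaller than is permitted by
Dobrowolski's theorem \cite{Do} on Lehmer's problem. Section \ref{s-structure} proves Theorem
\ref{t-structure}, and Section \ref{s-main} carries out this argument.

\section{Proof of the structure theorem}
\label{s-structure}

Fix $p\in(0,1)$ and a graph $H$ on the vertex set $[h]=\{1,\ldots,h\}$, where $h\ge2$, with $r$
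edges and degrees $d_1,\ldots,d_h$. We use the standard theory of graph limits, for which see
\cite{Lo}. For a symmetric function $W$ with values in $[0,1]$, define
$$
\Psi_W(x_1,\ldots,x_h)=\prod_{ij\in E(H)}W(x_i,x_j)\prod_{ij\notin E(H)}\bigl(1-W(x_i,x_j)\bigr)\,,
$$
where both products are over unordered pairs of distinct vertices. Let $\widetilde\Psi_W$ be the
average of $\Psi_W$ over all permutations of its arguments.

A symmetric matrix $S=(s_{ab})$ with entries in $[0,1]$ is {\em admissible} if
$\widetilde\Psi_S(a_1,\ldots,a_h)=\beta(p)$ for all indices $a_1,\ldots,a_h$, distinct or not. We
think of the indices as classes into which the vertices of $H$ are placed. Admissibility then says
that a uniformly random placement with any prescribed class sizes has expected weight $\beta(p)$.
Principal submatrices of admissible matrices are admissible.

The first lemma reduces the problem to admissible matrices. It is a version of the reductions in
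\cite{SiSo2} and \cite{Ja}, and we include a proof because we need it for any number of classes.
The polynomial extrapolation in the proof is the limit form of Yuster's argument \cite{Yu}. The use
of Lebesgue points together with Ramsey's theorem appears in Petrov's removal lemma \cite{Pe}.

\begin{lemma}
\label{l-limit}
Suppose that a sequence with property ${\cal P}^*_{H,\alpha}$ at density $p$ converges to a graphon
$W$. Then for every $t$ and almost every $(x_1,\ldots,x_t)\in[0,1]^t$, there is an admissible
$t\times t$ matrix whose off-diagonal entries are the numbers $W(x_a,x_b)$.
\end{lemma}
{\bf Proof:}\,
Label the vertices of $G_n$ so that its graphon $W_n$ tends to $W$ in the cut norm
\cite[Theorem 11.59]{Lo}. For a bounded measurable function $\varphi$ on $[0,1]$, put
$$
T(\varphi)=\int_{[0,1]^h}\bigl(\widetilde\Psi_W(x_1,\ldots,x_h)-\beta(p)\bigr)
\prod_{i=1}^h\varphi(x_i)\,dx\,.
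$$
Suppose first that $0\le\varphi\le1$ and $\int\varphi=\alpha$. Form a random set $U$ by taking each
vertex independently, with probability equal to the average of $\varphi$ on the interval that
represents it. The expectation of $\bigl||U|-\lfloor\alpha n\rfloor\bigr|$ is $O(\sqrt n)$, and one
vertex changes $H^*[U]$ by at most $hn^{h-1}$. Hence
${\rm E}\,H^*[U]=\beta(p)\alpha^hn^h+o(n^h)$. On the other hand,
$$
n^{-h}\,{\rm E}\,H^*[U]=\int\Psi_{W_n}\prod_i\varphi(x_i)\,dx+O(1/n)
=\int\Psi_{W}\prod_i\varphi(x_i)\,dx+o(1)\,,
$$
since replacing $W_n$ by $W$ in one factor changes the integral by at most the cut norm of $W_n-W$.
Therefore $T(\varphi)=0$.

If $\psi$ is bounded and $\int\psi=0$, then $T(\alpha+z\psi)$ is a polynomial in $z$ that vanishes
near $0$, hence everywhere. So $T(\varphi)=0$ whenever $\int\varphi=\alpha$. By homogeneity and
continuity, $T$ vanishes identically. Polarization now shows that the symmetric function
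$\widetilde\Psi_W-\beta(p)$ is orthogonal to every product
$\varphi_1(x_1)\cdots\varphi_h(x_h)$ of bounded functions. Thus $\widetilde\Psi_W=\beta(p)$ almost
everywhere.

Let $x_1,\ldots,x_t\in(0,1)$ be distinct and such that each $(x_a,x_b)$ with $a\ne b$ is a Lebesgue
point of $W$. Almost every tuple has this property. Given $N$, choose $R$ so that every
$N$-coloring of the edges of $K_R$ contains a monochromatic $K_h$. For each $a$, pick a cluster of
$R$ independent uniform points from $(x_a-\eta,x_a+\eta)$. If $\eta$ is small enough, then with
positive probability both of the following hold:
\begin{itemize}
\item $\widetilde\Psi_W=\beta(p)$ on every $h$-tuple of distinct chosen points;
\item $|W(z,z')-W(x_a,x_b)|\le1/N$ whenever $z$ and $z'$ lie in clusters $a\ne b$.
\end{itemize}
By the choice of $R$, cluster $a$ contains $h$ points on whose pairs $W$ is within $1/N$ of a single
number $u_a\in[0,1]$. The matrix with diagonal entries $u_a$ and off-diagonal entries $W(x_a,x_b)$
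then satisfies every admissibility equation up to an error of $\binom h2/N$. Let $N\to\infty$ along
a subsequence on which all the $u_a$ converge.
\endpf

We next use convexity to show that the two densities $p$ and $\bar p$ never occur together on the
diagonal.

\begin{lemma}
\label{l-diagonal}
All diagonal entries of an admissible matrix are equal to one number $u\in\{p,\bar p\}$.
\end{lemma}
{\bf Proof:}\,
Placing all vertices in class $a$ gives $\beta(s_{aa})=\beta(p)$, so $s_{aa}\in\{p,\bar p\}$. Suppose
that $u=s_{11}$ and $v=s_{22}$ are different, and put $s=s_{12}$. Then $u,v\in(0,1)$, and the unique
maximum point $\rho=r/\binom h2$ of $\beta$ lies strictly between them. Placing one vertex in one
of the two classes and all other vertices in the other gives
\begin{equation}
\label{e-one}
\frac1h\sum_{i=1}^h\left(\frac sz\right)^{d_i}\left(\frac{1-s}{1-z}\right)^{h-1-d_i}=1
\qquad\mbox{for }z=u\mbox{ and for }z=v\,.
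\end{equation}
If $s=0$, the left side is a constant times $(1-z)^{1-h}$, and if $s=1$, it is a constant times
$z^{1-h}$. In both cases (\ref{e-one}) would give $u=v$. Hence $0<s<1$.

Put $\omega(x)=\log(x/(1-x))$ and $\psi(x)=\frac1h\sum_i e^{x(d_i-2r/h)}$. Then (\ref{e-one}) reads
\begin{equation}
\label{e-psi}
\psi\bigl(\omega(s)-\omega(u)\bigr)=\psi\bigl(\omega(s)-\omega(v)\bigr)
=\bigl(\beta(p)/\beta(s)\bigr)^{2/h}\,.
\end{equation}
By Jensen's inequality $\psi\ge1$, so $\beta(s)\le\beta(p)$, and $s$ is not strictly between $u$ and
$v$. The two arguments of $\psi$ in (\ref{e-psi}) are therefore distinct, and are either both
nonnegative or both nonpositive. If $H$ is not regular, then $\psi$ is strictly convex with
$\psi'(0)=0$. It is then injective on each of these half-lines, a contradiction.

If $H$ is regular, then $\psi\equiv1$. So $\beta(s)=\beta(p)$, and by symmetry we may assume that
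$s=v$. Placing two vertices in class $1$ and the others in class $2$ gives
$$
0=\rho\,\frac uv+(1-\rho)\frac{1-u}{1-v}-1=\frac{(u-v)(\rho-v)}{v(1-v)}\,,
$$
which is again a contradiction.
\endpf

Call a matrix with constant diagonal $u$ {\em reduced} if none of its off-diagonal entries is $u$.

\begin{lemma}
\label{l-reduced}
Every admissible matrix is obtained from a reduced admissible matrix by repeating indices. There
are finitely many reduced admissible matrices, and each has order at most $h-1$.
\end{lemma}
{\bf Proof:}\,
Let $S$ be admissible, with diagonal $u$. For distinct $i,j\in[h]$, put $w_{ij}(z)=z/u$ if
$ij\in E(H)$, and $w_{ij}(z)=(1-z)/(1-u)$ otherwise. This function is affine, and it equals $1$ only
at $z=u$. The weight of a placement, divided by $\beta(p)=\beta(u)$, is the product of the numbers
$w_{ij}(s_{ab})$, where $a$ and $b$ are the classes of $i$ and $j$. Define
$$
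X_i(z)=\prod_{j\ne i}w_{ij}(z)\,,\qquad \phi(z)=\frac1h\sum_{i=1}^hX_i(z)\,.
$$
Placing one vertex in class $a$ and the others in class $b$ shows that $\phi(s_{ab})=1$ for all
$a,b$. The polynomial $\phi$ has degree at most $h-1$. It is not identically $1$, because
$\phi(0)\ne0$ requires an isolated vertex, while $\phi(1)\ne0$ requires a vertex of degree $h-1$. So
all entries of $S$ lie in a set of at most $h-1$ numbers determined by $H$ and $u$. We prove two
claims about any three distinct classes, which we call $1,2,3$.

\medskip\noindent
{\em Claim 1: if $s_{23}=u$, then $s_{12}=s_{13}$.}\,
Place a random vertex in class $1$. Place each other vertex independently in class $2$ with
probability $\theta$, and in class $3$ otherwise. Pairs that avoid the first vertex contribute a
factor $1$, and each $w_{ij}$ is affine. Hence $\phi(\theta s_{12}+(1-\theta)s_{13})=1$ for all
$\theta\in[0,1]$. As $\phi-1$ has finitely many roots, the claim follows.

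\medskip\noindent
{\em Claim 2: if $s_{12}=s_{13}=s\ne u$, then $s_{23}=u$.}\,
Let $(i,j)$ be a uniformly random pair of distinct vertices, and put
$$
g=\prod_{l\ne i,j}w_{il}(s)w_{jl}(s)\ge0\,,\qquad f(z)={\rm E}\,[\,g\,w_{ij}(z)\,]\,.
$$
Place $i$ in class $2$, place $j$ in class $2$ or in class $3$, and place the other vertices in class
$1$. This gives $f(u)=f(s_{23})=1$. If $s_{23}\ne u$, then the affine function $f$ is identically
$1$, so ${\rm E}\,[g]={\rm E}\,[g\,w_{ij}(s)]=1$. Moreover $\sum_lX_l(s)=h$, and so
$$
{\rm E}\,[\,g\,w_{ij}(s)^2\,]={\rm E}\,[X_i(s)X_j(s)]=\frac{h^2-\sum_lX_l(s)^2}{h(h-1)}\le1\,.
$$
It follows that ${\rm E}\,[g\,(w_{ij}(s)-1)^2]\le0$. Since $w_{ij}(s)$ is never $1$, this forces
$g\equiv0$, contradicting ${\rm E}\,[g]=1$.

\medskip
By Claim 1, two indices $a,b$ with $s_{ab}=u$ have identical rows. Keeping one index from each set
of identical rows leaves a reduced admissible matrix. By Claim 2, the entries in any row of that
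matrix are distinct. So its order is at most $h-1$, and there are finitely many choices for it.
\endpf

\noindent
{\bf Proof of Theorem \ref{t-structure}:}\,
We take the set of all reduced admissible matrices. By Lemmas \ref{l-diagonal} and \ref{l-reduced},
it is finite and its members have the stated form.

Suppose that $(G_n)$ has property ${\cal P}^*_{H,\alpha}$. Any subsequence has a further subsequence
that converges to a graphon $W$. Let $x_1,x_2,\ldots$ be independent uniform points of $[0,1]$.
Almost surely, the conclusion of Lemma \ref{l-limit} holds for $(x_1,\ldots,x_t)$ for every $t$.
Almost surely also, the homomorphism densities of the weighted graphs $(W(x_a,x_b))_{a\ne b\le t}$
converge to those of $W$, by the strong law for $U$-statistics. Fix such an outcome.

By Lemma \ref{l-reduced}, each of these weighted graphs comes from a reduced admissible matrix by
repeating indices. Along a suitable sequence of values of $t$, the reduced matrix is the same and
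the proportions in which its indices are repeated converge. Discard the indices of limiting
proportion zero. We obtain a step graphon that has a reduced admissible matrix and the same
homomorphism densities as $W$. The subsequence converges to this step graphon.

Conversely, let a subsequence converge to a step graphon $W$ with an admissible matrix. Then
$\widetilde\Psi_W=\beta(p)$. The cut norm estimate in the proof of Lemma \ref{l-limit} gives
$H^*[U]=\beta(p)|U|^h+o(n^h)$ along this subsequence, uniformly in $U$. If every subsequence has a
further subsequence of this kind, then the estimate holds for the whole sequence.
\endpf

\section{Proof of the main result}
\label{s-main}

We keep the notation of Section \ref{s-structure} and assume that $h$ is sufficiently large. All
implied constants in this section are absolute; in particular, they do not depend on $p$. The next
lemma shows that all reduced admissible matrices have order one. Combined with Theorem
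\ref{t-structure} and its proof, it gives Theorem \ref{t-main}.

\begin{lemma}
\label{l-main}
If $H$ satisfies the hypothesis of Theorem \ref{t-main}, then every admissible $2\times2$ matrix has
all its entries equal.
\end{lemma}

We first recall some facts about algebraic numbers; see \cite[Chapters 1 and 4]{BoGu}. If $z\ne0$
has primitive minimal polynomial $q\prod_i(Y-z_i)\in\Z[Y]$, its {\em Mahler measure} is
$M(z)=|q|\prod_i\max(1,|z_i|)$. The leading and constant coefficients of this polynomial are at
most $M(z)$ in absolute value. If $z$ is a root of a nonzero $F\in\Z[Y]$, then $M(z)\le\|F\|_1$, the
sum of the absolute values of the coefficients of $F$.

Let $z\ne0$ lie in a number field ${\cal K}$ of degree $D$. Let $\ell$ range over the primes and
$\infty$. For each $\ell$, let $\sigma$ range over the $D$ embeddings of ${\cal K}$ in an algebraic
closure of $\Q_\ell$, equipped with the usual absolute value $|\cdot|_\ell$. Then
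\begin{equation}
\label{e-height}
[{\cal K}:\Q(z)]\,\log M(z)=\sum_{\ell,\sigma}\max\bigl(0,\log|\sigma z|_\ell\bigr)
=\frac12\sum_{\ell,\sigma}\bigl|\log|\sigma z|_\ell\bigr|\,,
\end{equation}
where the second equality is the product formula. The one deep result that we use is the
following; see Voutier \cite{Vo} for an explicit constant.

\begin{theo}[Dobrowolski \cite{Do}]
\label{t-dob}
There is an absolute constant $c_0>0$ such that, for every $D\ge16$, every nonzero algebraic number
$z$ of degree at most $D$ that is not a root of unity satisfies
$$
\log M(z)\ge c_0\left(\frac{\log\log D}{\log D}\right)^3.
$$
\end{theo}

For $0\le j\le h$, define the polynomials
$$
P_j(Y)=\sum_{A\subseteq[h],\ |A|=j}Y^{\cut(A)}\,,\qquad R_j(Y)=P_j(Y)\Big/\binom hj\,.
$$
We shall be concerned with the system
\begin{equation}
\label{e-system}
R_j(y)=c^{\,j(h-j)}\qquad(j=0,\ldots,h)\,.
\end{equation}
For $c>0$, its equations with $j=1$ and $j=2$ give
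\begin{equation}
\label{e-c}
c^{\,h-1}=P_1(y)/h\,,\qquad c^2=R_1(y)^2/R_2(y)\,.
\end{equation}
Let $\Delta$ and $\delta$ be the largest and smallest degrees of $H$, and put
$K=\lceil2\log_2h\rceil+3$. The equations with $j\le K$ already restrict $y$ severely.

\begin{lemma}
\label{l-small}
Suppose that $H$ is neither complete nor empty, and that $y,c>0$ satisfy (\ref{e-system}). Then $y$
is algebraic, of degree at most $4K(\Delta-\delta+K)$, and $\log M(y)=O(\log^2h)$.
\end{lemma}
{\bf Proof:}\,
The third differences of the quadratic function $j(h-j)$ vanish. So $y$ is a root of
\begin{equation}
\label{e-third}
R_{j+3}R_{j+1}^3-R_{j+2}^3R_j
\end{equation}
for every $0\le j\le K-3$. We first show that one of these polynomials is nonzero.

Suppose that they all vanish identically. Let $\tau_j$ be the leading coefficient of $R_j$. Then
$\tau_0=1$, $0<\tau_j\le1$, and $\binom hj\tau_j$ is an integer. Comparing leading coefficients in
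(\ref{e-third}) gives
$$
\tau_j=\lambda^j\mu^{\binom j2}\quad(0\le j\le K)\,,\qquad\mbox{where }\lambda=\tau_1
\mbox{ and }\mu=\tau_2/\tau_1^2\,.
$$
Put $\Lambda=\log_2h$. The choice of $K$ gives $\binom K2\ge K(\Lambda+1)>(K+1)\Lambda$. Write
$v_\ell$ for the exponent of a prime $\ell$. A prime power dividing a binomial coefficient $\binom hj$
is at most $h$, so $v_\ell(\tau_K)\ge-\Lambda$. Since $h\lambda\in\{1,\ldots,h\}$, we also have
$v_\ell(\lambda)\le\Lambda$ and $\lambda\ge2^{-\Lambda}$.

If $v_\ell(\mu)<0$ for some $\ell$, then $v_\ell(\tau_K)\le K\Lambda-\binom K2<-\Lambda$, which is
false. So $\mu$ is a positive integer. If $\mu\ge2$, then $\tau_K\ge2^{\binom K2-K\Lambda}>1$, which
is also false. So $\mu=1$. Now $Kv_\ell(\lambda)\ge-\Lambda>-K$ for every $\ell$. Hence $\lambda$ is
an integer, and $\lambda=1$. We have shown that $\tau_1=\tau_2=1$. This means that $H$ is regular and
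that all two-element sets have the same cut. But then $H$ is complete or empty, a contradiction.

Choose $j\le K-3$ for which (\ref{e-third}) is nonzero, and clear denominators. Then $y$ is a root of
the nonzero integer polynomial
$$
F=\binom h{j+2}^3\binom hj\,P_{j+3}P_{j+1}^3-\binom h{j+3}\binom h{j+1}^3P_{j+2}^3P_j\,.
$$
For $i\le K$ we have $\|P_i\|_1=\binom hi\le h^K$. Therefore $M(y)\le\|F\|_1\le2h^{8K}$. The exponents
occurring in $P_i$ lie between $i\delta-i^2$ and $i\Delta$. In each of the two products, the four
subscripts add up to $4j+6\le4K$. So the exponents occurring in $F$ lie between
$(4j+6)\delta-4K^2$ and $(4j+6)\Delta$. Dividing $F$ by a power of $Y$ gives the bound on the degree.
\endpf

\noindent
{\bf Proof of Lemma \ref{l-main}:}\,
By Lemma \ref{l-diagonal}, the matrix has a constant diagonal $u\in(0,1)$. Let $s$ be its
off-diagonal entry, and suppose that $s\ne u$. Placing $j$ vertices in the first class gives
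\begin{equation}
\label{e-two}
\binom hj^{-1}\sum_{|A|=j}\left(\frac su\right)^{\cut(A)}
\left(\frac{1-s}{1-u}\right)^{j(h-j)-\cut(A)}=1\qquad(j=0,\ldots,h)\,.
\end{equation}
The case $j=1$ shows that $H$ is neither complete nor empty. Both (\ref{e-two}) and the hypothesis
of Theorem \ref{t-main} are preserved when $H,u,s$ are replaced by the complement of $H$, $1-u$,
and $1-s$. So we may assume that $s<1$. Then (\ref{e-two}) is the system (\ref{e-system}) with
$$
y=\frac{s(1-u)}{u(1-s)}\ne1\,,\qquad c=\frac{1-u}{1-s}=1-u+uy\,.
$$
If $y=0$, then by (\ref{e-c}) the number $c^2=(1-u)^2$ is rational and lies in $(0,1)$. The
denominator of $(c^2)^{h-1}$ is then at least $2^{h-1}$. By (\ref{e-c}) it is also at most $h^2$,
which is impossible for $h\ge7$. Hence $y>0$, and Lemma \ref{l-small} applies. Let
${\cal K}=\Q(y)$ and $D=[{\cal K}:\Q]$. By (\ref{e-c}), $c^2\in{\cal K}$.

Let $I=I_k(H)$ be the interval in the hypothesis, and let $|I|$ be its length. Since
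$I_k(H)=I_{h-k}(H)$, we may assume that $k\le h/2$. Put $m=k(h-k)$ and $L=\lfloor\log^7h\rfloor$.
By hypothesis, $I$ lies in the closed interval between two consecutive terms of the Farey sequence
of order $L$, which runs from $0/1$ to $1/1$. Call these terms $a/b$ and $a'/b'$, named so that
$b\le b'$. Consecutive Farey fractions satisfy $b+b'>L$ and are at distance $1/(bb')$. As $b'>L/2$,
we obtain
\begin{equation}
\label{e-farey}
b\le L\,,\qquad b\,|I|\le\frac2L\,,\qquad |b\gamma-a|\le\frac2L\quad\mbox{for all }\gamma\in I\,.
\end{equation}
We shall apply Theorem \ref{t-dob} to the positive real number
$$
\xi=c^{2b}y^{-2a}\in{\cal K}\,.
$$
Let us check that it is not a root of unity. The number $c^m=R_k(y)$ is an average of powers
$y^{\gamma m}$ with $\gamma\in I$. Hence $c=y^{\gamma_0}$ for some $\gamma_0\in I$. Also,
$c=1-u+uy$ lies strictly between $1$ and $y$, so $0<\gamma_0<1$. If $\xi=1$, then $\gamma_0=a/b$,
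which the hypothesis excludes. So $\xi$ is positive and different from $1$, as required.

To bound $M(\xi)$ from above, we first need to compare $D$ with $m$. Take distinct vertices $i$ and
$i'$ of degrees $\Delta$ and $\delta$, and a set $B$ of $k-1$ other vertices. Then
$\cut(B\cup\{i\})-\cut(B\cup\{i'\})\ge\Delta-\delta-2(k-1)$, and so $\Delta-\delta\le m|I|+2k$. Using
Lemma \ref{l-small}, (\ref{e-farey}), and $m\ge kh/2$, we get
\begin{equation}
\label{e-degree}
\frac{bD}m\le4K\left(b\,|I|+\frac{b(2k+K)}m\right)
\le4K\left(\frac2L+\frac{L(4+2K)}h\right)=O\left(\frac{\log h}L\right).
\end{equation}

Let $\Sigma$ be the set of primes that divide $h$, or the leading coefficient, or the constant
coefficient of the primitive minimal polynomial of $y$. By Lemma \ref{l-small},
\begin{equation}
\label{e-primes}
|\Sigma|\le\log_2\bigl(hM(y)^2\bigr)=O(\log^2h)\,.
\end{equation}
Consider a prime $\ell\notin\Sigma$. Then $|\sigma y|_\ell=1$ for every embedding $\sigma$. The first
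equation in (\ref{e-c}) gives $(c^2)^{h-1}=(P_1(y)/h)^2$, so $|\sigma(c^2)|_\ell\le1$. Therefore
$|\sigma\xi|_\ell\le1$, and $\ell$ contributes nothing to the first sum in (\ref{e-height}) for
$z=\xi$.

Now let $\ell\in\Sigma\cup\{\infty\}$. Put $\kappa_\infty=1$, and for $\ell\in\Sigma$ put
$\kappa_\ell=|\binom hk|_\ell^{-1}$, so that $1\le\kappa_\ell\le h$. The triangle inequality at
$\infty$, and the ultrametric inequality at the primes, give
$$
|R_k(\sigma y)|_\ell\le\kappa_\ell\,\max_{\gamma\in I}|\sigma y|_\ell^{\gamma m}\,.
$$
Apply $\sigma$ to the identity $\xi^m=R_k(y)^{2b}y^{-2am}$, which holds in ${\cal K}$. By
(\ref{e-farey}),
$$
\log|\sigma\xi|_\ell\le\frac{2b}m\log\kappa_\ell
+2\max_{\gamma\in I}\bigl((b\gamma-a)\log|\sigma y|_\ell\bigr)
\le\frac{2b}m\log\kappa_\ell+\frac4L\bigl|\log|\sigma y|_\ell\bigr|\,.
$$
The right side is nonnegative. We sum it over $\ell$ and $\sigma$, and use (\ref{e-height}) for both
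$\xi$ and $y$. Together with (\ref{e-degree}), (\ref{e-primes}), and Lemma \ref{l-small}, this yields
\begin{equation}
\label{e-upper}
\log M(\xi)\le\frac{2bD}m\,|\Sigma|\log h+\frac8L\log M(y)
=O\left(\frac{\log^4h}L\right)=O\left(\frac1{\log^3h}\right).
\end{equation}
On the other hand, $\xi$ has degree at most $D\le4K(h+K)\le h^2$. So Theorem \ref{t-dob} gives
$$
\log M(\xi)\ge\frac{c_0}8\cdot\frac{(\log\log h)^3}{\log^3h}\,.
$$
This contradicts (\ref{e-upper}) once $h$ exceeds an absolute constant. Hence $s=u$.
\endpf

\noindent
{\bf Proof of Corollary \ref{c-main}:}\,
For (i), take $k=\lfloor h/2\rfloor$. Every point of $I_k(H)$ is at most
$r/\lfloor h^2/4\rfloor<1/\log^7h$, whereas every fraction in Theorem \ref{t-main} is at least
$1/\log^7h$. Taking the complement replaces $I_k(H)$ by $1-I_k(H)$, and so preserves the hypothesis
of the theorem.

For (ii), the interval $I_1(H)=[\delta/(h-1),\Delta/(h-1)]$ contains $r/\binom h2$ and has length at
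most $2/\log^{15}h$. Theorem \ref{t-main} therefore applies unless $r/\binom h2$ is within
$2/\log^{15}h$ of one of at most $\log^{14}h$ fractions. This excludes $O(h^2/\log h)$ values of $r$.
\endpf

\end{document}
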